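\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\LS}{\operatorname{LS}}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[A short proof of Robin spectral rigidity]
{A short proof of Robin spectral rigidity for nearly circular domains with a reflectional symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hezari proved that generic $\Z_2$-symmetric planar domains close to a circle, paired with $\Z_2$-symmetric Robin functions, are spectrally rigid. We give a short proof of this theorem. Apart from textbook facts, it quotes only the classical wave trace formula. The length spectral rigidity theorem of De Simoi--Kaloshin--Wei, their higher order expansions of periodic orbits, and heat trace invariants are not needed. One elementary lemma on perturbed Riemann sums controls both the domain and the Robin function.
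\end{abstract}

\maketitle

\section{Introduction}

In \cite{He}, Hezari extended the spectral rigidity theorem of De Simoi, Kaloshin and Wei \cite{DKW} to the Laplacian $\Delta_{\Omega,K}$ on a planar domain $\Omega$ with the boundary condition $\partial_nu=Ku$. Here $\partial_n$ is the inward normal derivative and $K$ is a smooth real function on $\partial\Omega$. This note gives a simpler proof of his theorem, including the part that he takes from \cite{DKW}.

Let $\mathcal S_\delta$ consist of the smooth strictly convex domains that have an axis of symmetry and are $\delta$-close to a circle.\footnote{As in \cite{DKW}: after scaling to unit perimeter, the arc-length parametrization of the boundary is at $C^9$ distance less than $\delta$ from that of a circle. We only use the $C^5$ distance.} Each domain carries a \emph{marked point}, denoted by $0$, which is one of the two boundary points on the axis. In a deformation this point is chosen continuously. We write $C^\infty_{\Z_2}(\partial\Omega)$ for the smooth real functions that are even under the reflection. Spectra are counted with multiplicity.

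\begin{theo}[Hezari]\label{main}
For all sufficiently small $\delta>0$ there is a generic set $\mathcal G\subset\mathcal S_\delta$ with the following property. Let $\{\Omega_s\}_{s\in[0,1]}$ be a $C^1$ family\footnote{It is enough that the boundaries have regular parametrizations forming a $C^1$ curve in $C^2(\R/\Z,\R^2)$.} in $\mathcal G$, and let $K_s\in C^\infty_{\Z_2}(\partial\Omega_s)$ depend continuously on $s$. If $\Spec(\Delta_{\Omega_s,K_s})$ does not depend on $s$, then there are isometries $\mathcal I_s$ of $\R^2$ with $\mathcal I_s(\Omega_0)=\Omega_s$ and $K_s\circ\mathcal I_s=K_0$.
\end{theo}

Generic means a countable intersection of sets that are open and dense in the $C^\infty$ topology. To define $\mathcal G$, let $T_q$, for $q\ge2$, be the largest perimeter of a symmetric convex $q$-gon inscribed in $\Omega$ with a vertex at $0$. Let $\gamma_q$ be a polygon that attains it. This polygon is a billiard orbit (Section \ref{orbits}). We take $\mathcal G$ to be the set of $\Omega\in\mathcal S_\delta$ such that, for every $q\ge2$:
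\begin{itemize}
\item[$(1_q)$] $\gamma_q$ and its time reversal are the only periodic orbits of length $T_q$;
\item[$(2_q)$] $\gamma_q$ is non-degenerate, that is, $1$ is not an eigenvalue of its linearized Poincar\'e map.
\end{itemize}
The class $\mathcal C$ of \cite{He} is defined by requiring that \emph{all} periodic orbits be non-degenerate and, up to the reflection, have different lengths. Since $\gamma_q$ is its own mirror image, $\mathcal C\subset\mathcal G$. So Theorem \ref{main} contains \cite[Theorem 1]{He}. We also recover \cite[Theorem 2]{He}, in which the domain is fixed.

\begin{theo}[Hezari]\label{Robin}
Let $\delta$ be sufficiently small and $\Omega\in\mathcal G$.
\begin{itemize}
\item[(a)] A function $K\in C^\infty_{\Z_2}(\partial\Omega)$ is determined by $\Spec(\Delta_{\Omega,K})$ and $K(0)$.
\item[(b)] At most two functions in $C^\infty_{\Z_2}(\partial\Omega)$ give the same spectrum.
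\end{itemize}
\end{theo}

Both theorems reduce to showing that an even function is zero if it vanishes at $0$ and certain weighted sums of its values over the $\gamma_q$ vanish. This reduction is due to \cite{DKW} for the domain and to \cite{He} for the Robin function. From \cite{DKW} we also take the idea of comparing these sums with Riemann sums in the Lazutkin coordinate, using a norm $\sup_j j^\alpha|a_j|$ on Fourier coefficients.

Those papers take $3<\alpha<4$. They must then expand the orbits up to errors $O(q^{-4})$, compute the Fourier matrix of the resulting operator, split off a term of rank one, and estimate the rest entry by entry. The new point here is that all of this can be avoided by taking $\alpha=7/4$. It is then enough to know the orbits up to errors $O(q^{-2})$. The effect of these errors on a function $u$ is bounded by the integral of $|u'|$ over a set of small measure (Lemma \ref{Riemann}). A second simplification is that concavity of the lowest eigenvalue replaces Zayed's heat trace formula, which is used in \cite{He}.

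\medskip
\textbf{Historical background.} Guillemin and Melrose \cite{GM1} showed that on an ellipse the spectrum determines a Robin function that has both symmetries. Popov and Topalov \cite{PT} obtained rigidity of the Robin function on Liouville tables. Infinitesimal rigidity of the ellipse under symmetric deformations is due to Hezari and Zelditch \cite{HZ}, and Vig \cite{Vig} allowed the Robin function to vary as well. The method of \cite{DKW} has been carried over to symplectic billiards \cite{FSV}, to dihedrally symmetric domains near an ellipse \cite{FKS}, and to the stadium \cite{Shi}. These three papers also work with $3<\alpha<4$, and we have not found an earlier treatment with $\alpha<2$.

\section{Spectral invariants for the Robin Laplacian}

\subsection{Wave trace invariants}
Put $W_K(t)=\operatorname{Tr}\cos\big(t\sqrt{-\Delta_{\Omega,K}}\big)$. The length spectrum $\LS(\Omega)$ consists of the lengths of periodic billiard orbits, iterates included, and the positive integer multiples of $|\partial\Omega|$. It has measure zero by Sard's theorem, because the length of an orbit with $n$ reflections is a critical value of the perimeter function on inscribed $n$-gons.

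The following classical result is also the starting point of \cite{He}. See \cite{PS} for background.

\begin{theo}[Andersson--Melrose \cite{AM}, Guillemin--Melrose \cite{GM2}]\label{GM}
Let $\Omega$ be a smooth strictly convex planar domain and let $K\in C^\infty(\partial\Omega)$ be real.
\begin{itemize}
\item[(i)] Every singular point $t>0$ of $W_K$ belongs to $\LS(\Omega)$.
\item[(ii)] Let $\gamma$ be a non-degenerate periodic orbit of length $T<|\partial\Omega|$, and suppose that up to time reversal it is the only periodic orbit of this length. Let $\gamma$ meet $\partial\Omega$ at the points $b_k$, making angles $\phi_k$ with the tangent, and set
\[
I_\gamma(K)=\sum_k\frac{K(b_k)}{\sin\phi_k}.
\]
There are nonzero constants $A_\gamma,C_\gamma$, independent of $K$, such that near $t=T$
\begin{align*}
W_0(t)&=\operatorname{Re}\big(A_\gamma(t-T+i0)^{-1}\big)+\text{an $L^1$ function},\\
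W_K(t)-W_0(t)&=I_\gamma(K)\operatorname{Re}\big(C_\gamma\log(t-T+i0)\big)+\text{a $C^0$ function}.
\end{align*}
\end{itemize}
\end{theo}

We use two consequences of (ii). First, $T$ is a singular point of $W_K$ for every $K$. Second, when $\Omega$ is fixed, the spectrum determines $I_\gamma(K)$.

\subsection{The lowest eigenvalue}
The lowest eigenvalue of $-\Delta_{\Omega,K}$ is
\[
\lambda(K)=\min_{\psi\in H^1(\Omega),\ \|\psi\|_{L^2}=1}Q_K(\psi),\qquad
Q_K(\psi)=\int_\Omega|\nabla\psi|^2+\int_{\partial\Omega}K\psi^2 .
\]
We recall a standard fact.

\begin{lem}\label{concave}
The function $\lambda$ is strictly concave.
\end{lem}

\begin{proof}
Let $K=(1-t)K_1+tK_2$ with $0<t<1$, and let $\psi>0$ be the normalized ground state for $K$. Then
\[
\lambda(K)=(1-t)Q_{K_1}(\psi)+tQ_{K_2}(\psi)\ge(1-t)\lambda(K_1)+t\lambda(K_2).
\]
If equality holds, then $\psi$ is a ground state for both $K_1$ and $K_2$, so $K_1\psi=\partial_n\psi=K_2\psi$ on $\partial\Omega$. At a boundary zero of $\psi$ we would have $\partial_n\psi=0$, which Hopf's lemma forbids. Hence $K_1=K_2$.
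\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{Robin}}

All implied constants below are absolute, and $\delta$ is sufficiently small.

\subsection{Perturbed Riemann sums}

\begin{lem}\label{Riemann}
There is $\ep>0$ with the following property. Let $u\in C^2(\R/\Z)$ be even, with $u(0)=0$. Suppose that for each $q\ge2$ there are points $x_{q,k}$ and weights $w_{q,k}$, $0\le k<q$, such that
\[
\Big|x_{q,k}-\frac kq\Big|\le\frac{\ep}{q^2},\qquad
|w_{q,k}-1|\le\frac{\ep}{q^2},\qquad
\sum_{k=0}^{q-1}w_{q,k}\,u(x_{q,k})=0.
\]
Then $u=0$.
\end{lem}

\begin{proof}
Write $u=\sum_{j\ge0}a_j\cos2\pi jx$ and put $M=\sup_{j\ge1}j^{7/4}|a_j|$, which is finite since $u\in C^2$. The Riemann sums of $u$ are
\begin{equation}\label{alias}
R_q=\frac1q\sum_{k=0}^{q-1}u\Big(\frac kq\Big)=a_0+a_q+a_{2q}+\cdots.
\end{equation}
Take $\ep<1/2$, and let $E_q\subset\R/\Z$ be the union of the $q$ disjoint intervals $|x-k/q|\le\ep/q^2$. Its measure is $|E_q|=2\ep/q$. The hypotheses give
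\begin{equation}\label{error}
|R_q|\le\frac1q\int_{E_q}|u'|+\frac{\ep}{q^2}\|u\|_\infty .
\end{equation}
This holds for $q=1$ too, since $R_1=u(0)=0$. Letting $q\to\infty$ we get $a_0=0$, and therefore $\|u\|_\infty=O(M)$.

For $N\ge1$, split $u'$ into the frequencies $j\le N$ and $j>N$. The $j$th coefficient of $u'$ is $O(Mj^{-3/4})$. So the first part has supremum $O(MN^{1/4})$, and by Parseval's identity the second has $L^2$ norm $O(MN^{-1/4})$. With $N=1/|E_q|$, the Cauchy--Schwarz inequality gives
\[
\int_{E_q}|u'|=O\big(MN^{1/4}|E_q|+MN^{-1/4}|E_q|^{1/2}\big)=O\big(M(\ep/q)^{3/4}\big).
\]
Thus \eqref{error} becomes $|R_q|\le C\ep^{3/4}Mq^{-7/4}$, with $C$ absolute. Solve \eqref{alias} for $a_q$, multiply by $q^{7/4}$, and take the supremum over $q\ge1$. The result is
\[
M\le\Big(\sum_{m\ge2}m^{-7/4}+C\ep^{3/4}\Big)M .
\]
By convexity the sum is at most $\int_{3/2}^\infty t^{-7/4}\,dt=(2048/2187)^{1/4}<1$. Hence $M=0$ if $\ep$ is small enough.
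\end{proof}

\subsection{Orbits of rotation number $1/q$}\label{orbits}
Let $\Omega\in\mathcal S_\delta$, scaled to have perimeter $2\pi$. Let $b(\theta)$ be the boundary point at which the tangent has turned through the angle $\theta$, counterclockwise from the marked point. In a suitable complex coordinate $b'(\theta)=\rho(\theta)e^{i\theta}$. The radius of curvature $\rho$ is even, and
\[
\|\rho-1\|_{C^3}=O(\delta).
\]
For an orbit with vertices $b_k=b(\theta_k)$, where $0<\theta_{k+1}-\theta_k<2\pi$, let $\phi_k\in(0,\pi)$ be the angle from the tangent at $b_k$ to the outgoing chord. Then $\theta_{k+1}-\theta_k=\phi_k+\phi_{k+1}$. A $q$-periodic orbit has rotation number $1/q$ if $\theta_q=\theta_0+2\pi$.

We first check, as in \cite[Section 4]{DKW}, that $\gamma_q$ is such an orbit. Maximize the perimeter over the compact set
\[
\Sigma_q=\{0=\theta_0\le\theta_1\le\dots\le\theta_q=2\pi:\ \theta_{q-k}=2\pi-\theta_k\}.
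\]
The free parameters are the $\theta_k$ with $0<k<q/2$. At a maximum none of them equals another $\theta_i$ with $i\le q/2$, since moving it to an unused value in $(0,\pi)$ and relabeling would enlarge the polygon. The only other possible coincidence is $\theta_n=\theta_{n+1}=\pi$ with $q=2n+1$. Moving these two vertices apart, each by arc length $\eta$, would add $2\eta(1-\cos\phi)+o(\eta)>0$ to the perimeter, where $\phi$ is the angle between the preceding side and the tangent. So the maximum is interior. By symmetry, the derivative in a free parameter is twice the derivative in the corresponding vertex, so the reflection law holds at the vertices off the axis. At the vertices on the axis it holds by symmetry alone.

The Lazutkin coordinate \cite{La} is $x(\theta)=c\int_0^\theta\rho^{1/3}$, with $c$ chosen so that $x(2\pi)=1$. The next lemma is a weak form of the expansion in \cite[Section 5]{DKW}. At this order it has a direct proof.

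\begin{lem}\label{Laz}
For a periodic orbit of rotation number $1/q$, $q\ge2$, put $y_k=\rho(\theta_k)^{1/3}\sin\phi_k$. Then for $0\le k\le q$,
\[
x(\theta_k)-x(\theta_0)=\frac kq+O(\delta q^{-2}),\qquad
\frac{y_k}{y_0}=1+O(\delta q^{-2}).
\]
\end{lem}

\begin{proof}
Consider first a single chord, from $b(m-h)$ to $b(m+h)$, with $0<h\le\pi/2$. As a vector it equals $e^{im}(A+iB)$, where by Taylor's formula and parity
\begin{equation}\label{chord}
\begin{aligned}
A&=\int_{-h}^h\rho(m+t)\cos t\,dt=2\rho(m)\sin h+O(\delta h^3),\\
B&=\int_{-h}^h\rho(m+t)\sin t\,dt=\tfrac23\rho'(m)h^3+O(\delta h^5).
\end{aligned}
\end{equation}
Its angles with the tangents at its initial and final points are $h+d$ and $h-d$, where $d=\arctan(B/A)=O(\delta h^2)$. Put $z=(B/A)\cot h$. By \eqref{chord}, $z=\frac h3(\log\rho)'(m)+O(\delta h^3)$, so
\begin{equation}\label{step}
\begin{aligned}
\log\frac{\sin(h+d)}{\sin(h-d)}=\log\frac{1+z}{1-z}
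&=\frac{2h}3(\log\rho)'(m)+O(\delta h^3)\\
&=\frac13\log\frac{\rho(m+h)}{\rho(m-h)}+O(\delta h^3).
\end{aligned}
\end{equation}

Now let $m_k,h_k,d_k$ belong to the chord from $b_k$ to $b_{k+1}$. Since $2h_k=\phi_k+\phi_{k+1}$, we have $\sum\phi_k=\sum h_k=\pi$, and in particular $h_k\le\pi/2$. From $\phi_k=h_k+d_k$ and $\phi_{k+1}=h_k-d_k$ we get $\log(\phi_k/\phi_{k+1})=O(\delta h_k)$. Summing, we see that any two of the angles have ratio $1+O(\delta)$. Hence
\begin{equation}\label{h}
h_k=\frac\pi q\,\big(1+O(\delta)\big).
\end{equation}
Now \eqref{step} reads $\log(y_k/y_{k+1})=O(\delta q^{-3})$, and summing gives the second assertion.

Write $\approx$ for equality up to a factor $1+O(\delta q^{-2})$. The second assertion gives
\[
\sin h_k\approx\sin h_k\cos d_k=\tfrac12(\sin\phi_k+\sin\phi_{k+1})\approx y_0\,\rho(m_k)^{-1/3},
\]
and therefore
\[
x(\theta_{k+1})-x(\theta_k)\approx2ch_k\,\rho(m_k)^{1/3}
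\approx2cy_0\frac{h_k}{\sin h_k}\approx2cy_0\frac{\pi/q}{\sin(\pi/q)}.
\]
The last step uses \eqref{h} and $(h/\sin h)'=O(h)$. The right side does not depend on $k$, and the $q$ increments add up to $1$. So each increment is $1/q+O(\delta q^{-3})$, which gives the first assertion.
\end{proof}

\begin{cor}\label{inj}
Let $\Omega\in\mathcal S_\delta$ and $p\in\{1,-1\}$. Let $f\in C^2(\partial\Omega)$ be even, with $f(0)=0$. If
\[
\sum_{k=0}^{q-1}f(b_k)(\sin\phi_k)^p=0\quad\text{along $\gamma_q$, for every $q\ge2$,}
\]
then $f=0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{Riemann} to $u=f\rho^{-p/3}$, regarded as a function of $x$, with $x_{q,k}=x(\theta_k)$ and $w_{q,k}=(y_k/y_0)^p$. Lemma \ref{Laz} supplies the required bounds.
\end{proof}

\subsection{Proof of Theorem \ref{Robin}}
Since $T_q<|\partial\Omega|$, Theorem \ref{GM}(ii) applies to each $\gamma_q$. So the difference of two isospectral functions in $C^\infty_{\Z_2}(\partial\Omega)$ lies in the vector space
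\[
V=\{f\in C^\infty_{\Z_2}(\partial\Omega):\ I_{\gamma_q}(f)=0\text{ for all }q\ge2\}.
\]
By Corollary \ref{inj} with $p=-1$, the map $f\mapsto f(0)$ is injective on $V$. This proves (a). It also shows that $\dim V\le1$, so all the functions with a given spectrum lie on one affine line. By Lemma \ref{concave}, $\lambda$ takes each value at most twice on that line. This proves (b).\qed

\subsection{Proof of Theorem \ref{main}: rigidity}
As in \cite[Section 3]{DKW} and \cite{He}, we apply rigid motions, depending in a $C^1$ way on $s$, so that all the $\Omega_s$ have the same axis and the same marked point.\footnote{Here is why such motions exist. By $(1_2)$ and $(1_3)$, a rotation preserving $\Omega_s$ preserves $\gamma_2$ and $\gamma_3$, so it is trivial. Hence the axis is unique, and therefore continuous in $s$. It passes through the centroid. Its direction is determined modulo $\pi/j$ by the argument of any nonzero Fourier coefficient, of index $j\ge2$, of the support function. Both data are $C^1$ in $s$.} Let $b_s(\theta)$ be the parametrization of $\partial\Omega_s$ by the tangent angle. The outward unit normal $N(\theta)$ does not depend on $s$. The support function is $H_s=\langle b_s,N\rangle$, and
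\[
\nu_s=\partial_sH_s=\langle\partial_sb_s,N\rangle
\]
is the normal velocity of the boundary. It is even and of class $C^2$, and $\nu_s(0)=0$.

Fix $q\ge2$. For $\Theta\in\Sigma_q$, let $P(s,\Theta)$ be the perimeter of the corresponding polygon in $\Omega_s$. Then $T_q(s)=\max_\Theta P(s,\Theta)$ is continuous in $s$. By Theorem \ref{GM}(ii), $T_q(s)$ is a singular point of the wave trace, which is the same for all $s$. By Theorem \ref{GM}(i), $T_q(s)$ lies in the null set $\LS(\Omega_0)$. Hence $T_q(s)$ is constant.

Let $0<s_0<1$, and let $\Theta$ describe $\gamma_q$ in $\Omega_{s_0}$. Since $T_q$ is constant, $s\mapsto P(s,\Theta)$ has a maximum at $s_0$. At the $k$th vertex, the incoming unit velocity minus the outgoing one is $2\sin\phi_k\,N(\theta_k)$. Therefore
\begin{equation}\label{variation}
0=\partial_sP(s_0,\Theta)=2\sum_{k=0}^{q-1}\nu_{s_0}(\theta_k)\sin\phi_k .
\end{equation}
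This holds for every $q\ge2$, so $\nu_{s_0}=0$ by Corollary \ref{inj} with $p=1$. Thus $H_s$, and with it $\Omega_s$, does not depend on $s$.

By Theorem \ref{Robin}(b), the continuous path $K_s$ now takes at most two values. Hence it is constant.\qed

\subsection{Proof of Theorem \ref{main}: genericity}
In \cite{He} the genericity of $\mathcal C$ is quoted from work of Petkov and Stoyanov, and for the class $\mathcal C$ the proof ends above. For completeness we verify directly that $\mathcal G$ is generic within the symmetric class, by a standard perturbation argument (compare \cite{PS}). We fix $q$ and show that $(1_q)$ and $(2_q)$ together define an open dense set.

\emph{Short orbits.} We claim that a periodic orbit shorter than $|\partial\Omega|$ has rotation number $1/n$ for some $n$, up to time reversal. Scale so that $|\partial\Omega|=2\pi$. Apply \eqref{chord} to the $k$th side, reversed if $h_k>\pi/2$. It shows that this side has length $\ell_k=2(1+O(\delta))\sin h_k$ and that $\phi_k-\phi_{k+1}=O(\delta\ell_k)$. So any two of the angles differ by $O(\delta)$. Reversing time if necessary, we get $h_k\le\pi/2+O(\delta)$ for all $k$, and then $\ell_k\ge(4/\pi-O(\delta))h_k>h_k$. Thus $\sum h_k<2\pi$. This sum is $\pi$ times the winding number, which proves the claim.

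\emph{Openness.} Let $\Omega$ satisfy $(1_q)$ and $(2_q)$, let $\Omega_i\to\Omega$, and take in each $\Omega_i$ an orbit of length $T_q(\Omega_i)$. By the claim we may assume that it has rotation number $1/n_i$. Since $T_q(\Omega_i)\to T_q(\Omega)<|\partial\Omega|$, \eqref{h} shows that the $n_i$ are bounded and that the sides do not shrink to zero. Every limit of these orbits is thus an orbit of length $T_q(\Omega)$ in $\Omega$, and so it is $\gamma_q$. By $(2_q)$ and the implicit function theorem, for large $i$ the domain $\Omega_i$ has just one $q$-periodic orbit near $\gamma_q$, and that orbit is non-degenerate. Hence $\Omega_i$ satisfies both conditions for large $i$.

\emph{Density.} Let $\Omega\in\mathcal S_\delta$ have support function $H$, and put $T=T_q(\Omega)$. Choose a smooth even function $g\ge0$ that vanishes exactly at the vertices of $\gamma_q$, with $g''=\rho$ there. For small $t>0$, the function $H-tg$ is the support function of a domain $\Omega^t\subset\Omega$ in $\mathcal S_\delta$. At the vertices of $\gamma_q$ its boundary is tangent to $\partial\Omega$ and has radius of curvature $(1-t)\rho$. In particular $\gamma_q$ is an orbit in $\Omega^t$. Moreover $T_q(\Omega^t)=T$. Indeed, if the vertices of a competing polygon in $\Omega^t$ are projected from its centroid onto $\partial\Omega$, we get a competing polygon in $\Omega$ that contains it.

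In arc-length coordinates, the Hessian of the perimeter of $q$-gons inscribed in $\Omega^t$, taken at $\gamma_q$, is
\[
S-\frac1{1-t}\operatorname{diag}\Big(\frac{2\sin\phi_k}{\rho(\theta_k)}\Big),
\]
where $S$ depends only on the sides and angles of $\gamma_q$. Its determinant is a nonzero polynomial in $1/(1-t)$. Its kernel consists of the $q$-periodic solutions of the linearized reflection law. So $(2_q)$ holds for all but finitely many $t$.

By the claim, any other orbit of length $T$ in $\Omega^t$ is a convex $n$-gon for some $n$. It has a vertex at which $g>0$, since omitting vertices from $\gamma_q$ shortens it. Let $P_n(t,\Theta)$ be the perimeter of the polygon in $\Omega^t$ with distinct vertices $\Theta=(\theta_1,\dots,\theta_n)$. At such an orbit $\partial_\Theta P_n=0$, and the computation in \eqref{variation} gives $\partial_tP_n=-2\sum g(\theta_k)\sin\phi_k<0$. So $(t,\Theta)$ is a critical point of the function $t$ on the smooth hypersurface $\{P_n=T,\ \partial_tP_n\ne0\}$. By Sard's theorem, applied for each $n$, condition $(1_q)$ holds for almost every small $t>0$.\qed

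\begin{rem}
The same argument gives \cite[Theorem 3]{He}. There $\Omega$ and $K$ have two perpendicular axes of symmetry, and orbits of equal length are related by these symmetries. Such orbits contribute equal terms to the wave trace, so the $I_{\gamma_q}(K)$ are still spectral invariants. Since $I_{\gamma_2}(K)=2K(0)$, Corollary \ref{inj} shows that the spectrum determines $K$.
\end{rem}

\end{document}
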